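\documentclass[12pt,pre]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Vol}{\operatorname{Vol}}
\begin{document}

\title{Entropic selection of the fcc stacking in compressed hard sphere crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that entropy favors the fcc stacking over hcp, over every other periodic stacking and over random stacking in hard sphere crystals that are near close packing and strongly compressed along the stacking axis. The control parameter $a$ is the ratio of the gap between neighbors in one layer to the gap between neighbors in adjacent layers. For large $a$, the entropy per sphere falls short of a common limiting value by an amount of order $a^{-2}$ for fcc and of order $a^{-2}\ln a$ for each of the other stackings. The bounds hold for the exact hard core interaction and in the thermodynamic limit. The isotropic case $a=1$ remains open.
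\end{abstract}
\maketitle

\section{Introduction}

Hard spheres are the simplest model of a substance that freezes, and colloidal suspensions realize them closely. Their crystals consist of triangular layers, each of which can sit on the previous one in two ways. The face-centered cubic (fcc) and hexagonal close packed (hcp) structures are two of the resulting stackings. All stackings have the same density and energy, so entropy alone decides among them. Crystals grown in microgravity are stacked at random \cite{zhu}, while sediments formed on Earth contain more fcc \cite{sed}.

Volkov et al.\ \cite{volkov} followed crystallization by molecular dynamics, with and without walls and gravity. They saw the fcc fraction grow, in some runs to $60\%$, and inferred that fcc is more stable than hcp. In this paper, we prove this ordering for crystals that are compressed between patterned walls. We extend it to all periodic and Markov random stackings and determine the order of magnitude of the difference.

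The strongest earlier evidence is numerical. Monte Carlo calculations favor fcc \cite{mc,mau}, by $0.001164(8)\,k_B$ per sphere at isotropic close packing \cite{elser}. Cell cluster series, whose convergence is unknown, favor hcp at low orders and fcc at fifth order \cite{series}. Phonon entropies have been compared for harmonic models \cite{elser,robles}. Pronk and Frenkel \cite{pronk} found that a deformation of $1.2\%$ within the layers can make hcp the more stable structure, so the outcome under strain is not obvious. We know of no earlier proof of the sign of the difference for bulk hard sphere crystals, at any density or strain.

Our starting point is that the bonds between layers, taken alone, form an isostatic network. The gaps of such a network behave as independent exponential variables \cite{brito}. They drive the displacements from layer to layer by the same rule that transmits forces in granular crystals. There, forces follow three straight lines in fcc, split at stacking faults and spread into a ring in hcp \cite{granular}. We show that this spreading costs entropy. In fcc, bounded displacements stay bounded as they propagate, which makes it cheap to avoid overlaps within the layers. In the other stackings, the strain of a bond becomes a sum of many terms, and suppressing its tails costs an extra logarithm.

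The paper is arranged as follows. Section~\ref{model} defines the model and states the result. Section~\ref{char} characterizes the propagation in different stackings, and Section~\ref{cost} converts it into an entropy cost. Section~\ref{walls} treats the nonlinear terms and gravity. Section~\ref{structure} gives the matching bounds and compares the structures.

\section{The model}\label{model}

The spheres have unit diameter and $k_B=1$. Given $a\ge1$ and a small $\delta>0$, choose horizontal vectors $d_1,d_2,d_3$ of equal length and zero sum, and a height $h$, so that $b_j=d_j+he_z$ satisfy
\begin{equation}
|b_j|^2=1+2\delta,\qquad |b_i-b_j|^2=1+2a\delta\quad(i\ne j).
\end{equation}
Put $t_j=d_j-d_3$. Layer $0$ is the triangular lattice generated by $t_1,t_2$, with $L\times L$ sites $x$ and periodic boundary conditions. A stacking is a sequence of signs $\sigma_n$, and layer $n+1$ is layer $n$ translated by $\sigma_nd_3+he_z$. Site $x$ of layer $n$ is bonded to its six neighbors in that layer and to the sites $x+\sigma_nt_j$ of layer $n+1$.

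Constant signs give fcc and alternating signs give hcp. By a random stacking we mean a stationary Markov chain of signs with all four transition probabilities positive. The volume per sphere, $\Omega=|\det(b_1,b_2,b_3)|$, does not depend on $\sigma$. Close packing is the limit $\delta\to0$.

Layers $0$ and $H+1$ are held fixed and act as patterned walls. To specify the crystal, we restrict the displacement $u$ of each of the other $N=L^2H$ spheres to a cell $|u|\le\eta$. We assume $a\delta\le\eta\le1/100$, so only bonded spheres can overlap. Let $Z_\sigma$ be the volume of the set of configurations without overlaps. The entropy $s_\sigma$ and the deficit $\Delta_\sigma$ are defined by
\begin{equation}
s_\sigma=N^{-1}\ln Z_\sigma=3+\ln(\delta^3/\Omega)-\Delta_\sigma .
\end{equation}
Throughout, $c$ and $C$ denote positive absolute constants. A subscript $\sigma$ allows dependence on the stacking or, for a random stacking, on its transition probabilities.

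\medskip\noindent\textbf{Theorem.} \emph{Let $\sigma$ be a periodic stacking or almost any realization of a random stacking. For every $a\ge a_\sigma$ there is $\eta_\sigma(a)>0$ such that, whenever $a\delta\le\eta\le\eta_\sigma(a)$, all limit points of $\Delta_\sigma$ as $L,H\to\infty$ satisfy}
\begin{align}
\frac{c}{a^2}&\le\Delta_\sigma\le\frac{60}{a^2}&&\text{if $\sigma$ is fcc},\label{fcc}\\
c_\sigma\frac{\ln a}{a^2}&\le\Delta_\sigma\le C\frac{\ln a}{a^2}&&\text{otherwise}.\label{other}
\end{align}

The cell radius need not shrink with $\delta$, and the thermodynamic limit is taken at fixed $\delta>0$.

For a bond $e$ with lattice vector $b_e$, let $u_e$ be the relative displacement of its ends. Define its gap as $g_e=g_e^0+b_e\cdot u_e/\delta$, where $g_e^0=1$ between layers and $g_e^0=a$ within a layer. The exact condition of no overlap is
\begin{equation}\label{exact}
g_e\ge-|u_e|^2/(2\delta).
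\end{equation}
We use the coordinates $y_j=b_j\cdot u/\delta$. If $\mathcal A$ is the set of allowed arrays $y$, then
\begin{equation}
\Delta_\sigma=3-N^{-1}\ln\Vol\mathcal A .
\end{equation}
With $g^-=\max(-g,0)$, we also define
\begin{equation}
\mathcal S_\nu=\Big\{y:\sum_eg_e^-\le\nu N\Big\}.
\end{equation}
The set $\mathcal S_0$ is the usual polytope of the close packing limit \cite{sw}.

\section{Characterization of the stackings}\label{char}

\subsection{The propagation of displacements}

Let $y_n$ be the field of coordinates in layer $n$, and let $g_n$ be the field of gaps of the bonds going up from it. Both have $3L^2$ entries. Let $P$ be the orthogonal projection onto $\mathbf1=(1,1,1)$, and put $S=2P-1$. This orthogonal matrix has entries $-1/3$ on the diagonal and $2/3$ elsewhere.

Since $-d_j+he_z=\frac23\sum_ib_i-b_j$, the components of $u/\delta$ along the upward bonds are $v_n=S_{\sigma_n}y_n$, where $S_+=1$ and $S_-=S$. With the shift $(Dy)_j(x)=y_j(x-t_j)$, the definition of the gaps becomes
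\begin{equation}\label{rec}
y_{n+1}=U_{\sigma_n}\big[y_n+S_{\sigma_n}(g_n-\mathbf1)\big],\qquad U_+=D,\quad U_-=SD^{-1}S .
\end{equation}
Write $U(n,m)=U_{\sigma_{n-1}}\cdots U_{\sigma_m}$. These operators are orthogonal and commute with translations. For hcp they generate the Grover walk on the honeycomb lattice \cite{lyu}.

Equation~(\ref{rec}) has two immediate consequences. The map from $(g_0,\dots,g_{H-1})$ to $(y_1,\dots,y_H)$ has unit Jacobian. Also, $U_\pm$ and $S$ preserve the sum of all entries, so the walls $y_0=y_{H+1}=0$ force the interlayer gaps to average exactly to $1$.

The gap of a bond in direction $b_i-b_j$ within layer $n$ is
\begin{equation}\label{inplane}
a+(y_i-y_j)(x+t_i-t_j)-(y_i-y_j)(x)=a-\langle w_x,y_n\rangle .
\end{equation}
Here $w_x$ is the translate by $x$ of a field $w$ with four nonzero entries, each $\pm1$. It satisfies $\sum_xw_x=0$, and its Fourier transform obeys $|\hat w|^2\le8$.

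\subsection{The coherence}

Fix a bond direction and $M$ layers $n_r=n_0+rq$, $0\le r<M$. A \emph{probe} is a real field $p$ with $|\hat p|\le1$ and $\langle p,w\rangle\ge\kappa>0$, where $\kappa$ and a bound on $\|p\|_1$ are independent of $L$ for large $L$. For $i=(r,x)$ and $j=(r',x')$ define
\begin{equation}
w_i=U(n_r,n_0)^Tw_x,\quad p_i=U(n_r,n_0)^Tp_x,\quad W_{ij}=\langle w_i,w_j\rangle,\quad\Gamma_{ij}=\langle p_i,p_j\rangle .
\end{equation}
For fixed $i$ and $r'$, Parseval's identity and the finite range of $U_\pm$ give
\begin{equation}\label{sums}
\sum_{x'}W_{ij}=0,\quad\sum_{x'}W_{ij}^2\le64,\quad\sum_{x'}\Gamma_{ij}^2\le1,\quad\sum_{x'}|W_{ij}|\le CqM .
\end{equation}
The last bound follows from the second, because at most $C(qM)^2$ terms are nonzero. The \emph{coherence} $\rho$ is the average over $r,r'$ of $\max\{|\Gamma_{ij}|:W_{ij}\ne0\}$.

\medskip\noindent\textbf{Lemma 1.} \emph{For a periodic stacking other than fcc, or a random stacking, there are $q$, a bond direction, a probe and $\gamma\in(0,1/2]$ such that $\rho\le C_\sigma M^{-\gamma}$ for each $M$ and all large $L$. This holds for every $n_0$ divisible by $q$ in the periodic case, and with probability at least $1/2$ in the random case.}

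\subsubsection{Periodic stackings}

Let $q$ be the period and $m\in(-1,1)$ the mean sign. We first show that some band of $U(q,0)$ is curved. The criterion is related to classical results on Hermitian pencils and hyperbolic systems \cite{brenner}, but we verify it directly.

Put $K=\operatorname{diag}(k\cdot d_j)$. Up to a scalar phase linear in $k$, which we discard, the Fourier symbol of $D$ is $e^{-iK}$. Since $\Tr K=0$, we have $PKP=0$. Hence $K=K_0+K_1$ and $SKS=K_0-K_1$, where $K_0=(1-P)K(1-P)$ and $K_1=PK+KP$. The symbol of $U(q,0)$ is therefore
\begin{equation}
U(k)=1-iqV(k)+O(|k|^2),\qquad V=mK_0+K_1 .
\end{equation}
Using $\Tr K_1^2=\frac23\Tr K^2$ and the block form of $V$ relative to $P$, we find
\begin{equation}\label{inv}
\Tr V=0,\qquad\Tr V^2=\frac{2+m^2}{3}\Tr K^2,\qquad\det V=m\prod_j(k\cdot d_j).
\end{equation}

The eigenvalues of $V$ cannot all be linear forms in $k$. Suppose they were. If $m=0$, they would be $0$ and $\pm l(k)$, and $\Tr V^2$ would not be positive definite. If $m\ne0$, unique factorization makes them $\beta_jk\cdot d_j$, and $\Tr V=0$ makes all $\beta_j$ equal to one real number $\beta$. Then $\beta^3=m$ and $3\beta^2=2+m^2$. This gives $(\beta^2-1)^2(\beta^2+2)=0$, so $|m|=1$, which is excluded.

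Take a small disc on which $U(k)$ has its maximal number of distinct eigenvalues. There the eigenphases and eigenprojections are analytic. If all eigenphases were affine on the disc, the corresponding factorization of the characteristic polynomial would extend analytically to all $k$. Expanding it at $k=0$, where $U=1$, would make the eigenvalues of $V$ linear. So some eigenphase $\vartheta$, with projection $\Pi$, has a nonzero second derivative in some direction on a smaller disc.

This band couples to the bonds within a layer. Indeed, for generic $k$ the three vectors $\hat w(k)$ span $\mathbf1^\perp$. If $\Pi$ annihilated all three, $\mathbf1$ would be an eigenvector of $U(k)$. That happens only on a proper analytic subset, since $V\mathbf1=K\mathbf1$ is not parallel to $\mathbf1$ for $k\ne0$.

We can thus choose a bond direction and shrink the disc so that $\Pi\hat w\ne0$ on it and it is disjoint from its image under $k\to-k$ in the Brillouin zone. Set $\hat p=\chi\Pi\hat w$ on the disc, where $\chi\ge0$ is a small smooth bump, and extend it by $\hat p(-k)=\overline{\hat p(k)}$. Then $p$ is a probe. As $L\to\infty$, each of the finitely many relevant $\Gamma_{ij}$ converges to a fixed multiple of
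\begin{equation}
\operatorname{Re}\int\chi^2|\Pi\hat w|^2e^{i(r-r')\vartheta(k)+ik\cdot\xi}\,dk
\end{equation}
for some vector $\xi$. Van der Corput's lemma \cite{stein} bounds $|\int e^{if}\psi|$ by $C(\min|f''|)^{-1/2}(\|\psi\|_\infty+\|\psi'\|_1)$. Applied along the curved direction, it bounds the integral by $C_\sigma(1+|r-r'|)^{-1/2}$, uniformly in $\xi$. This proves the lemma with $\gamma=1/2$.

\subsubsection{Random stackings}

Take $q=1$ and $p=w/\sqrt8$. For large $L$, $\rho$ depends only on the signs between the chosen layers. If $n=r-r'>0$, then $|\Gamma_{ij}|\le CF^{1/4}$, where $F$ is the sum of the fourth powers of the entries of the convolution kernel of $U(n_r,n_{r'})$.

By Parseval's identity, $F$ is a sum of nine integrals over $\mathbf k=(k_1,k_2,k_3)$ of matrix elements of a product of the unitary matrices
\begin{equation}
\mathcal U_\pm=U_\pm(k_1)\otimes\overline{U_\pm(k_2)}\otimes U_\pm(k_3)\otimes\overline{U_\pm(k_1-k_2+k_3)} .
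\end{equation}
Let $\pi$ be the transition matrix and define $(\mathcal Tf)(\sigma)=\mathcal U_\sigma^\dagger\sum_{\sigma'}\pi(\sigma,\sigma')f(\sigma')$. This is a contraction on $\mathbb C^{81}$-valued functions of a sign, in the $L^2$ norm of the stationary distribution. Averaging over the chain gives $\E F\le C\int\|\mathcal T^n\|\,d\mathbf k$.

We claim that $\mathcal T$ has spectral radius below one for generic $\mathbf k$. Since $\pi$ is positive, an eigenfunction whose eigenvalue has modulus one must be constant. Its value $f$ is then an eigenvector of both $\mathcal U_+$ and $\mathcal U_-=S^{\otimes4}\mathcal U_+^{-1}S^{\otimes4}$, with the same eigenvalue.

The matrix $\mathcal U_+$ is diagonal. Its entry with indices $j_1,\dots,j_4$ has phase
\[
-k_1\cdot(t_{j_1}-t_{j_4})+k_2\cdot(t_{j_2}-t_{j_4})-k_3\cdot(t_{j_3}-t_{j_4}).
\]
The six nonzero differences $t_i-t_j$ are distinct. So for generic $\mathbf k$, the eigenvalue $1$ has the eigenspace spanned by the three tensors $e_j^{\otimes4}$, and all other eigenvalues are simple.

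For an eigenvalue other than $1$, both $f$ and $S^{\otimes4}f$ would be multiples of basis tensors. This is impossible because $S$ has no zero entry. For the eigenvalue $1$, we have $f=\sum_jf_je_j^{\otimes4}$, and the entries $1122$, $1133$ and $2233$ of $S^{\otimes4}f$ vanish. This says that $f_1+f_2+4f_3=0$, together with its permutations, so $f=0$. The claim follows.

Choose $l$ with $\|\mathcal T^l\|<1$ at one point $\mathbf k$. Then $\Phi=\det[1-(\mathcal T^l)^\dagger\mathcal T^l]$ is a nonzero trigonometric polynomial, and $\|\mathcal T^l\|^2\le1-\Phi$ everywhere. For any nonzero trigonometric polynomial, the set $|\Phi|\le\epsilon$ has measure $O(\epsilon^{\gamma'})$ for some $\gamma'>0$ \cite{ccw}. Hence $\E F\le C_\sigma n^{-\gamma'}$ and $\E\rho\le C_\sigma M^{-\gamma}$, with $\gamma=\min(\gamma'/4,1/2)$. Markov's inequality completes the proof of Lemma 1.

\section{Entropy cost of periodic and random stackings}\label{cost}

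From here on $a$ is large. Put $\tau=a^{-3}$. Let $\mathbb P$ be the law under which all entries of $g_0,\dots,g_{H-1}$ are independent, with density
\begin{equation}
\mathcal N^{-1}\exp\big[-(g+\tau)-a\lfloor g+\tau\rfloor^-\big],\qquad\mathcal N=1+O(e^{-a}).
\end{equation}
This is an exponential law with a small allowance for negative gaps.

On $\mathcal S_\nu$, these gaps sum to at most $3N+3L^2+\nu N$. Moreover $\lfloor g+\tau\rfloor^-\le2g^-/\tau$. These facts bound the joint density from below, and for $\nu\le a^{-7}$ they give
\begin{equation}\label{vol}
N^{-1}\ln\Vol\mathcal S_\nu\le3+N^{-1}\ln\mathbb P(\mathcal S_\nu)+Ca^{-3}+3/H .
\end{equation}
Under $\mathbb P$, the fractional part $Y\in[0,1)$ of $g+\tau$ is independent of the integer part. Write $\bar Y=Y-\E Y$ and $\varsigma^2=\E\bar Y^2$.

\subsection{A single block of layers}

\noindent\textbf{Lemma 2.} \emph{Consider the layers and the probe of Section~\ref{char}. Let $1\le A^2\le\ln a$, and let the integer $T\le n_0$ lie between $(4a/\varsigma\kappa A)^2$ and twice that value. Assume that}
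\begin{equation}\label{hyp}
A^2e^{A^2}\rho+qMAe^{A^2}T^{-1/2}\le3 .
\end{equation}
\emph{Let $G_i$ be the gap (\ref{inplane}) at $i=(r,x)$. There is $\zeta>0$, independent of $L$ and $n_0$, such that}
\begin{equation}
\mathbb P\Big(\sum_iG_i^-\le\zeta L^2\ \Big|\ g_n,\ n<n_0-T\Big)\le e^{-c\kappa^2L^2}.
\end{equation}

\noindent\emph{Proof.} Condition on everything except the fractional parts $Y$ in the $T$ layers below $n_0$. By (\ref{rec}), their contribution to $y_{n_0}$ is $\sqrt T\,Q\bar Y$, where
\begin{equation}
Q\bar Y=T^{-1/2}\sum_{n=n_0-T}^{n_0-1}U(n_0,n)S_{\sigma_n}\bar Y_n .
\end{equation}
The map $Q^T$ is an isometry, and $\|Q^Tp_i\|_\infty\le T^{-1/2}$. We have
\begin{equation}
G_i=a-m_i-\sqrt T\,\langle Q^Tw_i,\bar Y\rangle ,
\end{equation}
where the numbers $m_i$ are fixed by the conditioning. They satisfy $\sum_im_i=0$, because $\sum_xw_x=0$.

The event in question is a closed convex subset $\mathcal K$ of $[0,1]^{3TL^2}$, which we may assume nonempty. For independent variables in $[0,1]$ and a convex set $\mathcal K$, Talagrand's inequality \cite{tal} states that
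\begin{equation}\label{talagrand}
\mathbb P(\mathcal K)\,\E\exp\big[\operatorname{dist}(Y,\mathcal K)^2/4\big]\le1 ,
\end{equation}
where the distance is Euclidean. By Jensen's inequality, it suffices to show that $\E\operatorname{dist}^2\ge c\kappa^2L^2$.

We combine the constraints with the positive multipliers
\begin{equation}
\lambda_i=\frac{\exp[(A/\varsigma)\langle Q^Tp_i,\bar Y\rangle]}{\E\exp[(A/\varsigma)\langle Q^Tp_i,\bar Y\rangle]} .
\end{equation}
The denominator is at least $1$, and $U_\pm$ and $S$ have $\ell^1$ norms below $3$. So the $\lambda_i$ are bounded by a number $\lambda_*$ independent of $L$ and $n_0$. Put $\zeta=aM/\lambda_*$. Every point of $\mathcal K$ has $\sum_i\lambda_i(Y)G_i\ge-aML^2$. Comparing $Y$ with its nearest point in $\mathcal K$ gives
\begin{equation}\label{dual}
-\sum_i\lambda_iG_i(Y)-aML^2\le\sqrt T\,\Big\|\sum_i\lambda_iw_i\Big\|_2\operatorname{dist}(Y,\mathcal K).
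\end{equation}

The function $\ln\E e^{s\bar Y}$ has a bounded third derivative. Expanding it in each coordinate, and using the bound on $\|Q^Tp_i\|_\infty$, we obtain
\begin{align}
\E\,\lambda_i\langle Q^Tw_i,\bar Y\rangle&=\varsigma A\langle w,p\rangle+O(A^2T^{-1/2}),\label{first}\\
\E\,\lambda_i\lambda_j&=\exp\big[A^2\Gamma_{ij}+O(A^3T^{-1/2})\big].\label{second}
\end{align}
Since $\E\lambda_i=1$, the $m_i$ cancel in the mean of the left side of (\ref{dual}). By (\ref{first}) and the choice of $T$, this mean is at least $(4a-CA^2-2a)ML^2\ge aML^2$.

Equation~(\ref{second}) and $|\Gamma_{ij}|\le1$ give
\[
\E\lambda_i\lambda_j=1+A^2\Gamma_{ij}+O(A^4e^{A^2}\Gamma_{ij}^2)+O(A^3e^{A^2}T^{-1/2}).
\]
Multiply by $W_{ij}$ and sum, using (\ref{sums}). The constant term vanishes, and $\sum_{x'}|W_{ij}\Gamma_{ij}|\le8$. Hence
\begin{equation}
\E\Big\|\sum_i\lambda_iw_i\Big\|_2^2\le CM^2L^2A^2\big[1+A^2e^{A^2}\rho+qMAe^{A^2}T^{-1/2}\big]\le CM^2L^2A^2 .
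\end{equation}
The Cauchy--Schwarz inequality applied to the mean of (\ref{dual}) now yields $\E\operatorname{dist}^2\ge ca^2L^2/(TA^2)\ge c\kappa^2L^2$. \hfill$\square$

\subsection{The whole crystal}

For a stacking covered by Lemma 1, take
\begin{equation}
M=\lfloor\sqrt a\rfloor,\qquad A^2=\tfrac12\gamma\ln M ,
\end{equation}
and choose $T$ divisible by $q$. When $\rho\le C_\sigma M^{-\gamma}$, the two terms in (\ref{hyp}) are $O(M^{-\gamma/2}\ln M)$ and $O(a^{-3/8}\ln a)$. So (\ref{hyp}) holds for $a\ge a_\sigma$.

Divide the crystal into consecutive blocks of $\ell=T+qM\le C_\sigma a^2/A^2$ layers, with $n_0$ placed $T$ layers above the start of each block. For large $H$, at least $J=\lceil H/3\ell\rceil$ blocks satisfy (\ref{hyp}). In the random case this holds almost surely by the ergodic theorem. Only countably many pairs $(T,M)$ occur, so one null set serves for all $a$.

Let $\nu=\min(a^{-7},\zeta/6\ell)$. On $\mathcal S_\nu$, at most $\nu H/\zeta\le J/2$ blocks have $\sum_iG_i^->\zeta L^2$. The event of Lemma 2 therefore occurs in at least half of $J$ specified blocks. Successive conditioning and a union bound give $\mathbb P(\mathcal S_\nu)\le2^Je^{-c\kappa^2L^2J/2}$. With (\ref{vol}),
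\begin{equation}\label{upper}
\limsup_{L,H\to\infty}N^{-1}\ln\Vol\mathcal S_\nu\le3-c_\sigma A^2/a^2 .
\end{equation}
Here $A^2$ is of order $\ln a$.

For an arbitrary stacking, including fcc, take instead $M=q=A=1$ and $p=w/\sqrt8$. Then (\ref{hyp}) holds because $\rho\le1$, and (\ref{upper}) follows with an absolute constant.

\section{The effects of the cells, the walls and gravity}\label{walls}

The exact condition (\ref{exact}) permits negative gaps. We now show that their total is small.

The bonds are the edges of a tiling of the slab by nearly regular tetrahedra and octahedra. Split each octahedron into four tetrahedra and interpolate $u$ linearly. Both polyhedra are infinitesimally rigid. On each of them, the symmetric part of $\nabla u$ is therefore a bounded linear function of the edge strains $b_e\cdot u_e$.

The field $u$ is laterally periodic and vanishes on the walls. Integration by parts then gives Korn's inequality $\int|\nabla u|^2\le2\int|\operatorname{sym}\nabla u|^2$. Hence $\sum_e|u_e|^2\le C\sum_e(b_e\cdot u_e)^2$.

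Put $\mathcal V=\sum_eg_e^-$. Using (\ref{exact}), $|b_e\cdot u_e|\le3\eta$ and $\sum_e(g_e-g_e^0)=0$, we find
\begin{equation}
\mathcal V\le C\eta\sum_e|g_e-g_e^0|=2C\eta\sum_e(g_e-g_e^0)^-\le2C\eta\,(9aN+\mathcal V).
\end{equation}
For small $\eta$ this implies $\mathcal V\le C\eta aN$, uniformly in $\delta$. Thus $\mathcal A\subset\mathcal S_\nu$ once $\eta\le\eta_\sigma(a)=c\nu/a$. Together with (\ref{upper}), this proves the lower bounds in (\ref{fcc}) and (\ref{other}).

The heights of the layers are the same in all stackings. A uniform gravitational field, of strength $g^*$ in units of the thermal energy per diameter, therefore changes the free energy difference per sphere by at most $2g^*\eta$. For any given field, the ordering found below persists if $\eta$ is small enough.

Physically, $1/\delta$ is the force carried by an interlayer contact, so $a$ is this force times the lateral gap. One expects large $a$ deep in a heavy sediment whose lateral spacing is fixed by a template. This is an interpretation only, since the theorem concerns a uniformly compressed slab.

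\section{The crystal structure}\label{structure}

It remains to construct enough allowed configurations. If $\|y\|_\infty\le a/4$, then $|u|\le a\delta\le\eta$ and all gaps (\ref{inplane}) are nonnegative. Such an array is allowed as soon as its interlayer gaps are nonnegative.

\subsection{The fcc stacking}

For $\sigma_n\equiv+$, the interlayer conditions read $y_{n+1,j}(x+t_j)-y_{n,j}(x)\ge-1$. They decouple into $3L^2$ chains. After a shift, each chain lives in $[0,a/2]$, starts and ends at $a/4$, and has the transfer operator
\begin{equation}
(\mathcal Rf)(s)=\int_{\max(0,s-1)}^{a/2}f(s')\,ds' .
\end{equation}
Put $\omega=2\pi/a$, $z=\omega\cot\omega-i\omega$ and $f(s)=\operatorname{Im}e^{-zs}$. The number $\Lambda=e^z/z=e^{\omega\cot\omega}\sin\omega/\omega$ is real, and
\begin{equation}
\int_{s-1}^{a/2}f(s')\,ds'=\Lambda f(s)+e^{-\pi\cot\omega}\operatorname{Im}(1/z)\ge\Lambda f(s).
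\end{equation}
Since $f\le0$ on $[-1,0]$, we have $\mathcal Rf\ge\Lambda f$ on $[0,a/2]$, where $0\le f\le1$.

From any point of the interval, the end condition can be met in $\lceil a\rceil$ steps with a volume bounded below uniformly. Each chain therefore has volume at least $\Lambda^H$ times a positive number independent of $H$. Thus
\begin{equation}
\limsup\Delta_{\rm fcc}\le3-3\ln\Lambda=6\pi^2a^{-2}+O(a^{-4}).
\end{equation}
This proves (\ref{fcc}), as $6\pi^2<60$.

\subsection{An arbitrary stacking}

Put $R=\lceil a^7\rceil$ and $T_1=a^2/(5000\ln a)$. We first work on $R$ consecutive layers with lateral period $R$. Let $X_n$ be fields of independent exponential variables of mean one. Starting from $y_0=0$, define
\begin{equation}
y_{n+1}=U_{\sigma_n}\big[(1-1/T_1)y_n+S_{\sigma_n}\xi_n\big],\qquad\xi_n=\mu_n(X_n-\mathbf1),\quad\mu_n=\mathbf1-\tilde v_n/T_1 .
\end{equation}
The product is taken entry by entry, and $\tilde v_n$ is $v_n=S_{\sigma_n}y_n$ with its entries truncated to $[-a,a]$. Thus $1/2\le\mu\le3/2$.

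When $\|y\|_\infty\le a/4$ there is no truncation, and comparison with (\ref{rec}) gives $g_n=\mu_nX_n\ge0$. The density of the array $y$ is then $\exp[-\sum(X+\ln\mu)]$.

For a unit vector $f$, the variable $\langle f,y_n\rangle$ is a sum of the martingale differences $\xi$. The coefficients are deterministic, have modulus at most $1$, and their squares sum to at most $T_1$. Each $\xi$ obeys $\E(e^{s\xi}\,|\,\text{past})\le e^{3s^2}$ for $|s|\le1/3$. Hence $\langle f,y_n\rangle$ has variance at most $3T_1$. Taking $s=a/(24T_1)$ shows that it exceeds $a/4$ in modulus with probability at most $2a^{-26}$.

A union bound, with the Markov and Chebyshev inequalities, shows that with probability at least $1/2$
\[
\|y\|_\infty\le\frac a4,\quad\sum X\ge3R^3\Big(1-\frac1{T_1}\Big),\quad\sum v^2\le90R^3T_1,\quad\Big|\sum v\Big|\le R^3 .
\]
Since $\ln\mu\ge-v/T_1-v^2/T_1^2$, the arrays with these properties fill a volume of at least $\frac12\exp(3R^3-94R^3/T_1)$.

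To fit such blocks together, multiply $y$ at each site by $\chi=\min[1-a^{-2},a^{-4}(1+d)]$, where $d$ is the lattice distance to the faces of the block. An interlayer bond inside the block, with end components $v,v'$ and factors $\chi,\chi'$, acquires the gap
\begin{equation}
(1-\chi)+\chi g+(\chi'-\chi)v'\ge a^{-2}-a^{-3}>0 .
\end{equation}
On the faces, $|\chi v|\le a^{-3}$. The multiplication lowers the logarithm of the volume by at most $CR^3(a^{-2}+a^4R^{-1}\ln a)$.

Tile the crystal with such blocks, and restrict the vanishing fraction of leftover spheres to $\|y\|_\infty\le1/4$. Every remaining interlayer bond has $|v|\le5/12$ at both ends, so its gap is positive. We obtain $\limsup\Delta_\sigma\le C/T_1$, which completes the proof of the theorem.

\subsection{The comparison}

For hcp, for each other periodic stacking distinct from fcc, and for random stacking, the theorem gives in the thermodynamic limit
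\begin{equation}
\frac{c_\sigma\ln a-60}{a^2}\le s_{\rm fcc}-s_\sigma\le\frac{C\ln a}{a^2}.
\end{equation}
So fcc has strictly greater entropy once $a$ is large, and the difference is of order $a^{-2}\ln a$. The same bounds hold for the close packing polytope $\mathcal S_0$, which involves no cells, because it lies in $\mathcal S_\nu$ and contains both sets constructed above.

The result has limits. We have not computed the thresholds $a_\sigma$, and the proof makes them very large. They depend on the stacking, so we have not shown that a single value of $a$ serves for all sequences at once. The isotropic crystal is not covered, and neither are the nucleation rates studied in Ref.~\cite{volkov}. Under strong compression, however, the preference for fcc inferred there is now proved, and it can be traced to the fact that fcc is the only periodic stacking that transmits displacements without dispersion.

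\end{document}
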